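\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{prop}[condition]{Proposition}
\newtheorem{corollary}[condition]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Lb{\mathbb{L}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Exp{\mathbb{E}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Gc{\mathcal{G}}
\newcommand\Hc{\mathcal{H}}
\newcommand\eps{\varepsilon}
\newcommand\ind{\mathbf{1}}
\newcommand\weak{\rightsquigarrow}
\newcommand\mix{\alpha^{\scriptscriptstyle[\bm X]}}
\newcommand\bu{{\bm u}}
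\newcommand\bv{{\bm v}}
\newcommand\bx{{\bm x}}
\newcommand\by{{\bm y}}
\newcommand\bU{{\bm U}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\const}{const}
\allowdisplaybreaks

\begin{document}

\title{Weak convergence of the empirical copula process\\ for arbitrary weight functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the weighted supremum metrics in which the empirical copula process converges weakly. Let the observations be independent, let the copula satisfy the usual second order condition, and let $q$ be any nonnegative function on the unit cube. The process divided by $q\vee n^{-1/2}\log n$ converges if and only if its Gaussian limit divided by $q$ is tight. The truncation level cannot be lowered. A corresponding criterion is proved for strongly mixing time series. In particular, the distance to the boundary that appears in earlier results may be replaced by the asymptotic variance, which in dimension two is comparable to the distance of the copula from the Fr\'echet--Hoeffding bounds. The proofs rest on a version of Stute's representation whose remainder decreases with that variance. We give applications to Anderson--Darling type statistics and to the estimation of small joint probabilities.
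\end{abstract}

\section{Introduction}

The stronger the metric in which a process converges, the more statistics are continuous functionals of it. A standard way to strengthen the supremum metric is to divide by a weight function $q$ that approaches zero where the process is small. This device has an obvious limitation: the limit process must survive the division by $q$. One would like to know whether there is any other.

For classical empirical processes the question is well understood. \cite{Chi64} and \cite{ORe74} characterized the weights for the uniform empirical process, and \cite{Ale87} obtained necessary and sufficient conditions for processes indexed by Vapnik--\v Cervonenkis classes. Sufficient conditions for strongly mixing data are given by \cite{ShaYu96} and, in several dimensions, by \cite{DKMW26}.

Less is known for the empirical copula process $\hat\Cb_n$, which is based on ranks. Its unweighted convergence is treated in \cite{FRW04}, \cite{Seg12} and \cite{BucVol13}. Early weighted results are due to \cite{Rus76}; see also the work of Harel and Puri reviewed in \citet[Section~4]{DKMW26}. The strongest result we know of is Theorem~2.2 of \cite{BBV17}. It concerns the weights $g^\omega$, $0<\omega<1/2$, where
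\[
g(\bu)=\min_{j}\Big\{u_j\wedge\max_{k\ne j}(1-u_k)\Big\}.
\]
Under exponential mixing and a second order condition on the copula $C$, it shows that $\hat\Cb_n/g^\omega$ is approximated on $[c/n,1-c/n]^d$ by a linear process which converges weakly. The same weights are used by \cite{BerSeg18} for the empirical beta copula and by \cite{KojSte19} for subsampling.

The function $g$ does not depend on $C$, and it can be far larger than the variance $\sigma^2$ of the limit. For independent observations from the bivariate independence copula, $\sigma^2(u,v)=uv(1-u)(1-v)$. At $(t,t)$ this is of order $t^2$, whereas $g(t,t)=t$. For other copulas, $\sigma$ vanishes on open subsets of the square. No weight that is a function of $g$ can reflect such behavior.

In this paper $q$ is arbitrary: it need not be monotone, continuous, or a function of $g$. Some truncation is needed because the empirical copula is a step function, and we work with $q\vee\eps_n$ for a sequence $\eps_n\to0$. For independent observations and $\eps_n\asymp n^{-1/2}\log n$, we show that $\hat\Cb_n/(q\vee\eps_n)$ converges weakly if and only if the Gaussian limit divided by $q$ is tight. The statement is false for every smaller order of $\eps_n$. A similar criterion holds under mixing. As a consequence, under the assumptions of \cite{BBV17},
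\[
\frac{\hat\Cb_n}{(\sigma^2\vee n^{-1})^{\omega}}\weak\frac{\Cb_C}{\sigma^{2\omega}}\qquad\text{for every }\omega\in(0,1/2),
\]
where $\Cb_C$ is the unweighted limit. Since $\sigma^2\le\const\times g$, this contains the weighted convergence of $\hat\Cb_n$ in that reference.

The proof starts from the observation that, after an affine correction, $C(\bu)$ is a linear combination of orthant probabilities of order at most $\sigma^2(\bu)$. These are nonnegative functions with controlled second derivatives. By the argument behind the inequality of \cite{Gla63}, their gradients are small wherever their values are small. Hence replacing the true margins by empirical ones moves very little mass. The linear term is then compared with its Gaussian limit through the majorizing measure theorem \citep{Tal05}.

Section~\ref{sec:main} states the results and Section~\ref{sec:app} contains two applications. Proofs are given in Section~\ref{sec:proofs} and rely on auxiliary results collected in Section~\ref{sec:aux}.

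\section{Empirical copula processes with general weights}\label{sec:main}

Let $d\ge2$ and let $(\bm X_i)_{i\in\Z}$ be a strictly stationary sequence in $\R^d$ with continuous marginal c.d.f.s $F_1,\dots,F_d$. Put $U_{ij}=F_j(X_{ij})$. The vector $\bU_i$ has law $P$ and c.d.f.\ $C$. With $\hat U_{ij}=(n+1)^{-1}\sum_{l=1}^n\ind(X_{lj}\le X_{ij})$, where ties are allowed, let
\[
\hat C_n(\bu)=\frac1n\sum_{i=1}^n\ind(\hat\bU_i\le\bu),\qquad \hat\Cb_n=\sqrt n(\hat C_n-C).
\]
We write $s(t)=\{t(1-t)\}^{1/2}$ and $V_j=\{\bu\in[0,1]^d:0<u_j<1\}$.

\begin{condition}\label{cond}
For all $j,k$, the derivative $\dot C_j=\partial C/\partial u_j$ exists and is continuous on $V_j$, and $\ddot C_{jk}=\partial^2C/\partial u_j\partial u_k$ exists and is continuous on $V_j\cap V_k$. For some $K\ge1$,
\[
|\ddot C_{jk}(\bu)|\le\frac{K}{s(u_j)s(u_k)},\qquad \bu\in V_j\cap V_k .
\]
\end{condition}

For $d=2$ this bound goes back to \cite{OGV09}. It is implied by the condition of \cite{Seg12} and \cite{BBV17}, in which the geometric mean of $K/s^2(u_j)$ and $K/s^2(u_k)$ is replaced by their minimum. Outside $V_j$ we set $\dot C_j=0$.

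Let $\mix(k)$ be the supremum of $|\Prob(A\cap B)-\Prob(A)\Prob(B)|$ over events $A$ determined by $(\bm X_i)_{i\le0}$ and $B$ determined by $(\bm X_i)_{i\ge k}$. \emph{Throughout, we assume $\mix(k)=O(k^{-a})$ for some $a>1$.} The sequence is exponentially mixing if $\mix(k)=O(e^{-ck})$ for some $c>0$. Put $\alpha_n(h)=n^{-1/2}\sum_{i=1}^n\{h(\bU_i)-Ph\}$, identifying sets with their indicators, and define
\begin{gather*}
f_\bu(\by)=\ind(\by\le\bu)-C(\bu)-\sum_{j=1}^d\dot C_j(\bu)\{\ind(y_j\le u_j)-u_j\},\\
\bar\Cb_n(\bu)=\alpha_n(f_\bu),\qquad \sigma^2(\bu)=Pf_\bu^2 .
\end{gather*}
By Theorem~7.3 of \cite{Rio00}, the process $\bu\mapsto\alpha_n([\bm 0,\bu])$ converges weakly in $\ell^\infty([0,1]^d)$ to a centered Gaussian process $\alpha_C$ with continuous paths. Consequently $\bar\Cb_n\weak\Cb_C$, where
\[
\Cb_C(\bu)=\alpha_C(\bu)-\sum_{j=1}^d\dot C_j(\bu)\,\alpha_C(1,\dots,1,u_j,1,\dots,1).
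\]
This process has continuous paths and covariance $\sum_{k\in\Z}\Cov\{f_\bu(\bU_0),f_\bv(\bU_k)\}$. For independent observations its variance is $\sigma^2$.

A \emph{weight} is any function $q:[0,1]^d\to[0,\infty)$. We call it \emph{admissible} if
\begin{equation}\label{eq:adm}
\lim_{\delta\downarrow0}\ \sup_{\bu:\,q(\bu)\le\delta}\frac{|\Cb_C(\bu)|}{q(\bu)}=0\qquad\text{almost surely},
\end{equation}
with the conventions $0/0=0$, $x/0=\infty$ for $x>0$, and $\sup\emptyset=0$.

\begin{theorem}[Weak convergence for arbitrary weights]\label{thm:main}
Suppose Condition~\ref{cond} holds. Let $q$ be a weight, let $0<\eps_n\to0$ and put $q_n=q\vee\eps_n$. Assume one of the following:
\begin{itemize}
\item[\rm(I)] the observations are independent and $\liminf_n\sqrt n\,\eps_n/\log n>0$;
\item[\rm(M)] the observations are exponentially mixing, $\sigma\le\const\times q$, and $\sqrt n\,\eps_n/(\log n)^3\to\infty$.
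\end{itemize}
Then $\hat\Cb_n/q_n$ converges weakly in $\ell^\infty([0,1]^d)$ to a tight limit if and only if $q$ is admissible. In that case,
\begin{equation}\label{eq:concl}
\sup_{\bu\in[0,1]^d}\frac{|\hat\Cb_n(\bu)-\bar\Cb_n(\bu)|}{q_n(\bu)}=o_P(1)\qquad\text{and}\qquad\frac{\hat\Cb_n}{q_n}\weak\frac{\Cb_C}{q}.
\end{equation}
Under {\rm(I)}, $q$ is admissible if and only if $\Cb_C/q$ has a tight version in $\ell^\infty([0,1]^d)$.
\end{theorem}

A version for polynomial mixing rates is given in Theorem~\ref{thm:gen}. To obtain explicit weights, we determine the size of $\sigma$. With $\xi_j=\ind(U_{0j}\le u_j)$, let
\[
\rho(\bu)=\min_{\ell}\Prob\{\xi_1\cdots\xi_d\ne\ell(\xi_1,\dots,\xi_d)\},
\]
where $\ell$ ranges over the affine functions on $\R^d$.

\begin{prop}\label{prop:var}
Under Condition~\ref{cond}, $A^{-1}\rho\le\sigma^2\le A\rho$ for some $A=A(d,K)$. Moreover, $\rho\le C\wedge(d-1)g$. For $d=2$,
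\[
\rho=(C-W)\wedge(M-C),
\]
where $W(u,v)=(u+v-1)_+$ and $M(u,v)=u\wedge v$ are the Fr\'echet--Hoeffding bounds.
\end{prop}

\begin{corollary}\label{cor:pow}
Suppose Condition~\ref{cond} holds. Let $w$ be a weight with $\sigma^2\le\const\times w$, for instance $\sigma^2$, $\rho$, $C$ or $g$.
\begin{itemize}
\item[\rm(i)] If $\mix(k)=O(k^{-a})$ for every $a>1$, then \eqref{eq:concl} holds with $q=w^\omega$ and $q_n=(w\vee n^{-1})^\omega$ for every $\omega\in(0,1/2)$.
\item[\rm(ii)] If $\mix(k)=O(k^{-a})$ for one $a>1$, the same is true for $0<\omega<(a-1)/(2a+2)$. With $q_n=(w\vee n^{-a/(a+1)})^\omega$ it is true for $0<\omega<(a-1)/(2a)$.
\item[\rm(iii)] Let $\psi\ge0$ be bounded away from zero on $[t,\infty)$ for every $t>0$. The weight $\psi(w)$ is admissible if $\psi(t)/\{t\log(1/t)\}^{1/2}\to\infty$ as $t\downarrow0$ and the observations are independent, or if $\psi(t)/\{t^{1/2}\log(1/t)\}\to\infty$ and they are exponentially mixing.
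\end{itemize}
\end{corollary}

Since $g\ge c/n$ on $[c/n,1-c/n]^d$, the choice $w=g$ in (i) gives the approximation in Theorem~2.2 of \cite{BBV17}.

For independent observations, the value $\omega=1/2$ with $w=\sigma^2$ fails for every copula satisfying Condition~\ref{cond}. Indeed, \eqref{eq:adm} forces $\sigma/q\to0$ as $q\to0$. But $\sigma$ takes arbitrarily small positive values: it is continuous, it vanishes at the origin, and it is not identically zero because no bivariate margin of $C$ equals $W$ or $M$.

The next result is the main step towards Theorem~\ref{thm:main}.

\begin{theorem}[Variance-adaptive Stute representation]\label{thm:stute}
Suppose Condition~\ref{cond} holds. For independent observations,
\[
|\hat\Cb_n(\bu)-\bar\Cb_n(\bu)|\le O_P(1)\big\{\sigma(\bu)^{1/2}n^{-1/4}(\log n)^{1/2}(\log\log n)^{1/4}+n^{-1/2}\log n\big\},
\]
and for exponentially mixing observations,
\[
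|\hat\Cb_n(\bu)-\bar\Cb_n(\bu)|\le O_P(1)\big\{\sigma(\bu)^{1/2}n^{-1/4}(\log n)^{3/2}+n^{-1/2}(\log n)^2\big\}.
\]
The $O_P(1)$ factors do not depend on $\bu\in[0,1]^d$.
\end{theorem}

Without the factor $\sigma(\bu)^{1/2}$, the first bound is the rate of \cite{Stu84}, which holds almost surely \citep{Seg12}; see \cite{BucPak24} for growing dimensions. Our bound holds in probability, and improves to $n^{-1/2}\log n$ where the variance vanishes.

Finally, we examine the assumptions. For $p>1$, let $C_p(u,v)=(u^{1/p}+v^{1/p}-1)_+^p$ be the Clayton copula with parameter $-1/p$.

\begin{prop}\label{prop:sharp}
\begin{itemize}
\item[\rm(i)] The copula $C_3$ satisfies Condition~\ref{cond}. For independent observations from $C_3$ and any sequence with $\liminf_n\sqrt n\,\eps_n/\log n=0$, there is an admissible weight for which $\|\hat\Cb_n/q_n\|_\infty$ is not bounded in probability. Moreover, $\sigma\{\log(e/\sigma)\}^{1/2}$ is not admissible.
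\item[\rm(ii)] For $1<p<2$, the first order derivatives of $C_p$ are continuous on the sets $V_j$ and locally H\"older continuous of order $p-1$ on $(0,1)^2$. For independent observations from $C_p$, the conclusion of Corollary~\ref{cor:pow}(i) with $w=\sigma^2$ fails for $\omega>(p-1)/2$.
\item[\rm(iii)] There are an exponentially mixing sequence with the bivariate independence copula and an admissible weight such that $\|\hat\Cb_n/q_n\|_\infty$ is not bounded in probability whenever $\eps_n=o(n^{-1/4})$.
\end{itemize}
\end{prop}

Thus the truncation level in (I) is optimal, Condition~\ref{cond} cannot be replaced by H\"older continuity of the first derivatives, and the bound $\sigma\le\const\times q$ cannot be removed from (M). We do not know the optimal power of $\log n$ in (M); by part (i) it lies between one and three.

\section{Applications}\label{sec:app}

Condition~\ref{cond} is assumed throughout this section.

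\subsection{Anderson--Darling type statistics}

Let $\gamma\ge1$, let $\mu$ be a finite Borel measure on $[0,1]^d$ with $\mu(\sigma=0)=0$, and consider
\[
T_{n,\gamma}=\int\frac{\hat\Cb_n^2}{(\sigma^2\vee n^{-1})^\gamma}\,\mathrm d\mu .
\]

\begin{corollary}
If $\mix(k)=O(k^{-a})$ for every $a>1$ and $\int\sigma^{2-2\gamma-\eta}\,\mathrm d\mu<\infty$ for some $\eta>0$, then $T_{n,\gamma}\weak\int\Cb_C^2\,\sigma^{-2\gamma}\,\mathrm d\mu$.
\end{corollary}

Indeed, choose $\omega\in(0,1/2)$ with $4\omega>2-\eta$. Then $(\sigma^2\vee n^{-1})^{2\omega-\gamma}$ converges to $\sigma^{4\omega-2\gamma}$ in $L^1(\mu)$, and Corollary~\ref{cor:pow}(i) applies.

For the independence copula, a direct calculation gives
\[
\sigma^2(\bu)=u_1\cdots u_d\;\Prob(U_{0j}>u_j\text{ for at least two }j)\ge u_1\cdots u_d(1-u_1)(1-u_2).
\]
For $d=2$, this is the standardization used by \cite{CmiLed20}. With Lebesgue measure, the corollary covers all $\gamma\in[1,2)$. This is the natural range, since for $\gamma\ge2$ and independent observations the candidate limit has infinite mean. The same argument with the weights $g^\omega$ needs $\int g^{2\omega}\sigma^{-2\gamma}\,\mathrm d\bu<\infty$, which forces $\gamma<1+1/d$.

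\subsection{Estimation of small joint probabilities}

A joint tail probability can be much smaller than each of the marginal ones. The following bounds depend only on the former, and need no regular variation assumption.

\begin{corollary}\label{cor:rel}
Let $b_n=\log n$ for independent and $b_n=(\log n)^2$ for exponentially mixing observations. If $t_n\ge b_n/n$, then
\[
\sup_{\bu:\,C(\bu)\ge t_n}\Big|\frac{\hat C_n(\bu)}{C(\bu)}-1\Big|=O_P\Big\{\Big(\frac{b_n}{nt_n}\Big)^{1/2}\Big\}.
\]
For independent observations, $\hat\Cb_n(\bu_n)/\sigma(\bu_n)\weak N(0,1)$ along every sequence of points with $n\sigma^2(\bu_n)/\{(\log n)^2\log\log n\}\to\infty$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

Condition~\ref{cond} is in force, except in the proof of Proposition~\ref{prop:sharp}(ii). The letter $A$ and the sign $\lesssim$ refer to constants that do not depend on $n$, $\bu$ or the parameters $\eta,\delta$ below; $A_\eta$ may depend on $\eta$. We write ``w.h.p.''\ for ``with probability tending to one'' and use outer probabilities where necessary. All functions of the observations are regarded as functions on $(0,1]^d$. A \emph{box} is a product of intervals of any type, possibly degenerate. We put
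\[
e_n=n^{-1/2}\log n,\qquad \gamma_h(k)=\Cov\{h(\bU_0),h(\bU_k)\},\qquad \|h\|_C^2=\sum_{k\in\Z}\gamma_h(k).
\]
Thus $\|f_\bu/c-f_\bv/c'\|_C$ is the standard deviation of $\Cb_C(\bu)/c-\Cb_C(\bv)/c'$. Note that $f_{\bm 0}=0$.

For $\bx\in\{0,1\}^d$, define the orthant $O_\bx(\bu)=\{\by:\ind(y_j\le u_j)=x_j\text{ for all }j\}$ and let $p_\bx(\bu)$ be its probability. On $O_\bx(\bu)$ the function $f_\bu$ takes a constant value $f_\bu^\bx$, with $|f_\bu^\bx|\le d+1$. We have $\sigma^2(\bu)=\sum_\bx(f_\bu^\bx)^2p_\bx(\bu)$. A nondecreasing concave $\Psi:[0,\infty)\to[0,\infty)$ satisfies $c\Psi(t)\le\Psi(ct)$ for $c\in[0,1]$, and therefore
\begin{equation}\label{eq:psi}
\sum_\bx|f_\bu^\bx|\,\Psi\{p_\bx(\bu)\}^{1/2}\lesssim\Psi\{\sigma^2(\bu)\}^{1/2}.
\end{equation}

We use three facts on a separable centered Gaussian process $(G_t)_{t\in T}$ with canonical distance $d_G$ and $\Delta=\Exp\sup_t|G_t|$. First, $\Delta$ is at most a universal multiple of the median of $\sup_t|G_t|$. Second, by Sudakov's inequality, $T$ is covered by at most $\exp(A\Delta^2/r^2)$ balls of radius $r$ with centers in $T$; for both, see \citet[Chapter~3]{LedTal91}. Third, if $T$ is finite and a process $Y$ satisfies $\Prob\{|Y_t-Y_{t'}|>z\,d_G(t,t')\}\le12e^{-z^2}$ for all $z>0$, then $\Exp\max_{t,t'}|Y_t-Y_{t'}|\lesssim\Delta$. This is Talagrand's comparison theorem \citep[Section~2.1]{Tal05}.

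Since $\Cb_C$ has continuous paths, the supremum of $|\Cb_C|/q$ over any subset of $\{q>0\}$ equals its supremum over a fixed countable subset. By the first fact, an admissible weight satisfies
\begin{equation}\label{eq:Delta}
\Delta(\delta):=\Exp\sup_{q\le\delta}|\Cb_C|/q\to0\qquad(\delta\downarrow0).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We replace (M) by a more general assumption. Let $m_n\le n/2$ be positive integers with
\begin{equation}\label{eq:mn}
n(\log n)^{2d}\sum_{k\ge m_n}\mix(k)=o(m_n^2),
\end{equation}
and put
\[
r_n=m_ne_n,\qquad \tau_n(t)=t+\sum_{1\le k<m_n}\mix(k)\wedge t,\qquad \chi_n(\bu)=\big[\tau_n\{\sigma^2(\bu)\}\log n\big]^{1/2}.
\]
The function $\tau_n$ is nondecreasing and concave, with $\tau_n(t)\le m_nt$.

\begin{theorem}\label{thm:gen}
In Theorem~\ref{thm:main}, assumption {\rm(M)} may be replaced by
\begin{itemize}
\item[\rm(G)] $r_n\Lambda_n/\eps_n\to0$ for some $m_n$ as above, where $\Lambda_n=1+\sup_\bu\chi_n(\bu)/q_n(\bu)$.
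\end{itemize}
\end{theorem}

Under exponential mixing we may take $m_n=\lceil A\log n\rceil$. Then
\begin{equation}\label{eq:exp}
r_n\lesssim n^{-1/2}(\log n)^2,\qquad\chi_n\lesssim\sigma\log n,
\end{equation}
so that (M) implies (G). It remains to treat (I) and (G), for which we need three lemmas.

\begin{lemma}\label{lem:rem}
{\rm(a)} If $m_n$ satisfies \eqref{eq:mn}, then, w.h.p., on all of $[0,1]^d$,
\[
|\bar\Cb_n|\lesssim\chi_n+r_n,\qquad|\hat\Cb_n-\bar\Cb_n|\lesssim(r_n\chi_n)^{1/2}+r_n .
\]
{\rm(b)} For independent observations, there are random functions $\Gamma_n$ with $0\le\Gamma_n\le\sigma\cdot O_P\{(\log\log n)^{1/2}\}$ such that, for every $\eta>0$, w.h.p., on all of $[0,1]^d$,
\[
|\bar\Cb_n|\lesssim A_\eta\,\sigma(\log n)^{1/2}+\eta e_n,\qquad|\hat\Cb_n-\bar\Cb_n|\lesssim A_\eta(e_n\Gamma_n)^{1/2}+\eta e_n .
\]
\end{lemma}

\begin{lemma}\label{lem:gamma}
For independent observations and admissible $q$, and for every $\eta>0$,
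\[
\lim_{\delta\downarrow0}\sup_n\Prob\Big(\sup_{0<q\le\delta}\Gamma_n/q>\eta\Big)=0 .
\]
\end{lemma}

\begin{lemma}\label{lem:inc}
Assume {\rm(I)} or {\rm(G)} and let $\eta>0$. There are $A_\eta$ and events $\Omega_n$ with $\Prob(\Omega_n)\to1$ such that, for all large $n$, all $h=f_\bu/q_n(\bu)-f_\bv/q_n(\bv)$ and all $z>0$,
\begin{equation}\label{eq:control}
|\alpha_n(h)|\ind_{\Omega_n}\le\nu(h)(\log n)^{1/2},\qquad\Prob\{|\alpha_n(h)|\ind_{\Omega_n}>z\nu(h)\}\le12e^{-z^2},
\end{equation}
where $\nu(h)=A_\eta\|h\|_C+\eta(\log n)^{-1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:gen}]
\emph{Linearization.} Under (G), Lemma~\ref{lem:rem}(a) shows that, w.h.p.,
\begin{equation}\label{eq:linG}
\|(\hat\Cb_n-\bar\Cb_n)/q_n\|_\infty\lesssim(r_n\Lambda_n/\eps_n)^{1/2}+r_n/\eps_n\to0,
\end{equation}
whether or not $q$ is admissible. Under (I) we have $e_n\lesssim\eps_n$, so by Lemma~\ref{lem:rem}(b) it suffices to show that $\|e_n\Gamma_n/q_n^2\|_\infty=o_P(1)$ for admissible $q$. On $\{q=0\}$ we have $\sigma=0$ and hence $\Gamma_n=0$. On $\{q>\delta\}$ the ratio is $O_P\{\delta^{-2}e_n(\log\log n)^{1/2}\}$. On $\{0<q\le\delta\}$ it is $\lesssim\Gamma_n/q$, and Lemma~\ref{lem:gamma} applies.

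\emph{Sufficiency.} Let $q$ be admissible, fix $\eta>0$ and a small $\delta>0$, and put
\[
\Hc=\{0\}\cup\{f_\bu/q_n(\bu):q(\bu)\le\delta\}.
\]
The corresponding Gaussian process has expected supremum at most $\Delta(\delta)$. Choose a maximal subset $\Hc_0\ni0$ of $\Hc$ whose mutual $\|\cdot\|_C$-distances exceed $\eta/\{A_\eta(\log n)^{1/2}\}$. It is finite by Sudakov's inequality. For distinct $h,h'\in\Hc_0$ we have $\nu(h-h')\le2A_\eta\|h-h'\|_C$. By the second bound in \eqref{eq:control} and Talagrand's theorem,
\[
\Exp\max_{h\in\Hc_0}|\alpha_n(h)|\ind_{\Omega_n}\lesssim A_\eta\Delta(\delta).
\]
By maximality and the first bound in \eqref{eq:control}, each $h\in\Hc$ has a neighbor $h'\in\Hc_0$ with $|\alpha_n(h-h')|\le2\eta$ on $\Omega_n$. Hence
\[
\limsup_{n\to\infty}\Prob\Big(\sup_{q\le\delta}|\bar\Cb_n|/q_n>3\eta\Big)\lesssim A_\eta\Delta(\delta)/\eta,
\]
which tends to zero with $\delta$. For fixed $\delta$, the unweighted convergence gives $\ind(q>\delta)\bar\Cb_n/q_n\weak\ind(q>\delta)\Cb_C/q$. As $\delta\downarrow0$, these tight limits converge uniformly to $\Cb_C/q$, almost surely. So $\Cb_C/q$ is tight, and testing against bounded Lipschitz functions yields $\bar\Cb_n/q_n\weak\Cb_C/q$. Together with the linearization, this is \eqref{eq:concl}.

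\emph{Necessity.} Suppose $\hat\Cb_n/q_n\weak\Lb$ with $\Lb$ tight. By \eqref{eq:linG} or Lemma~\ref{lem:rem}(b), the finite-dimensional distributions of $\hat\Cb_n$ converge to those of $\Cb_C$. If $q(\bu)=0$, then $\hat\Cb_n(\bu)=O_P(\eps_n)$ and so $\|f_\bu\|_C=0$. By continuity, $\Cb_C$ vanishes on $\{q=0\}$ almost surely. On $\{q>0\}$, the processes $\Lb$ and $\Cb_C/q$ have the same finite-dimensional distributions. As $\Lb$ is bounded, it follows that $\|f_\bu\|_C\lesssim q(\bu)$ for all $\bu$.

Consider the continuous seminorm $\|z\|_*=\lim_{\delta\downarrow0}\sup_{q\le\delta}|z|$ on $\ell^\infty([0,1]^d)$. For fixed $n$, we have $\|f_\bu/q_n(\bu)\|_C\to0$ as $q(\bu)\to0$. Lemma~\ref{lem:inc} with $\bv=\bm0$ therefore gives $\|\bar\Cb_n/q_n\|_*\le\eta$ w.h.p., for every $\eta>0$. Moreover, $\|(\hat\Cb_n-\bar\Cb_n)/q_n\|_*=o_P(1)$. Under (G) this follows from \eqref{eq:linG}. Under (I) it follows from Lemma~\ref{lem:rem}(b), because $\sigma(\bu)=\|f_\bu\|_C\to0$ as $q(\bu)\to0$. Thus $\|\Lb\|_*=0$ almost surely. Passing to countable subsets, $\sup_{0<q\le\delta}|\Cb_C|/q\to0$ in probability, and almost surely by monotonicity. This is \eqref{eq:adm}.

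\emph{The last assertion.} We have seen that admissibility implies tightness. Conversely, let the observations be independent and let $\Cb_C/q$ have a tight version. Then $\sigma=0$ on $\{q=0\}$, the class $\{0\}\cup\{f_\bu/q(\bu):q(\bu)>0\}$ is totally bounded in $L^2(P)$, and the paths are uniformly continuous for the $L^2(P)$-distance \citep[Example~1.5.10]{VW96}. In particular $\sigma\lesssim q$, and the functions $f_\bu^2/q^2(\bu)$ are uniformly integrable. By Lemma~\ref{lem:dec}, the set $E_\bu=\{|f_\bu|\ge c_0\}$ has probability comparable to $\sigma^2(\bu)$. Therefore, as $q(\bu)\downarrow0$,
\[
\sigma^2(\bu)/q^2(\bu)\lesssim P\{\ind_{E_\bu}f_\bu^2/q^2(\bu)\}\to0 .
\]
Continuity of the paths at the zero function now gives \eqref{eq:adm}.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:rem}--\ref{lem:inc}}\label{sec:lem}

Let $G_{nj}$ be the empirical c.d.f.\ of $U_{1j},\dots,U_{nj}$ and $\alpha_{nj}(t)=\sqrt n\{G_{nj}(t)-t\}$. For $t\in[0,1]$ and $k=\lfloor(n+1)t\rfloor$, let $v_{nj}(t)$ be the $(k+1)$th order statistic of this sample if $k<n$, and $1$ otherwise. Then $\hat U_{ij}\le t$ if and only if $U_{ij}<v_{nj}(t)$, and
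\begin{equation}\label{eq:inv}
G_{nj}\{v_{nj}(t)-\}-1/n\le t\le G_{nj}\{v_{nj}(t)\}.
\end{equation}
We measure the displacement by
\[
H(t,t')=\frac{(t-t')^2}{s^2(t)+|t-t'|},\qquad H_n=\max_j\sup_{t\in[0,1]}H\{t,v_{nj}(t)\}.
\]
The set $S(\bu)\subset\{0,1\}^d$ and the numbers $c_\bx$ are those of Lemma~\ref{lem:dec}. That lemma shows that $\beta_j(\bu)=\max_{\bx\in S(\bu)}|\partial_jp_\bx(\bu)|$ satisfies
\begin{equation}\label{eq:beta}
\beta_j(\bu)\le1,\qquad\beta_j(\bu)s(u_j)\lesssim\sigma(\bu).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:rem}]
\emph{A deterministic bound.} Suppose that $r\ge n^{-1/2}$ and that
\begin{equation}\label{eq:box}
|\alpha_n(B)|\le\{\lambda P(B)\}^{1/2}+r\qquad\text{for all boxes }B.
\end{equation}
Fix $\bu$ and put $v_j=v_{nj}(u_j)$ and $\zeta_j=v_j-u_j$. We claim that
\begin{equation}\label{eq:det}
|\hat\Cb_n(\bu)-\bar\Cb_n(\bu)|\lesssim\Big\{\lambda\sum_j\beta_j(\bu)|\zeta_j|\Big\}^{1/2}+(\lambda H_n)^{1/2}+\sqrt nH_n+r .
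\end{equation}
By \eqref{eq:box} for degenerate boxes, the jumps of $G_{nj}$ are at most $r/\sqrt n$. So \eqref{eq:inv} gives
\begin{equation}\label{eq:zeta}
\sqrt n\,|G_{nj}(v_j-)-u_j|\le r,\qquad\text{that is,}\qquad|\sqrt n\,\zeta_j+\alpha_{nj}(v_j-)|\le r .
\end{equation}
Let $O'_\bx(\bv)$ be the orthant defined by the indicators $\ind(y_j<v_j)$. Then $\hat C_n(\bu)$ is the empirical measure of $O'_{(1,\dots,1)}(\bv)$. Take $S=S(\bu)$ in identity \eqref{eq:aff}. Evaluate it at $(\ind(y_j<v_j))_j$ and integrate with respect to the empirical measure. Then evaluate it at $(\ind(y_j\le u_j))_j$, integrate with respect to $P$, and subtract. By \eqref{eq:zeta} the affine part contributes $O(r/\sqrt n)$, so
\[
\hat\Cb_n(\bu)=\sum_{\bx\in S(\bu)}c_\bx\big[\alpha_n\{O'_\bx(\bv)\}+\sqrt n\{p_\bx(\bv)-p_\bx(\bu)\}\big]+O(r).
\]
Expand $p_\bx(\bv)$ by Lemma~\ref{lem:smooth}(b), use \eqref{eq:zeta} again, and subtract the expression for $\bar\Cb_n(\bu)$ given by \eqref{eq:dec}. Up to a term $O(\sqrt nH_n+r)$, the difference $\hat\Cb_n(\bu)-\bar\Cb_n(\bu)$ equals
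\[
\sum_{\bx\in S(\bu)}c_\bx\Big[\alpha_n\{O'_\bx(\bv)\}-\alpha_n\{O_\bx(\bu)\}-\sum_j\partial_jp_\bx(\bu)\{\alpha_{nj}(v_j-)-\alpha_{nj}(u_j)\}\Big].
\]
Pass from $O_\bx(\bu)$ to $O'_\bx(\bv)$ one coordinate at a time. Each step adds or removes a box. Its probability is a difference of two values of $p_\bx$, and is $\lesssim\sum_j\beta_j(\bu)|\zeta_j|+H_n$ by Lemma~\ref{lem:smooth}(b). Further, $\alpha_{nj}(v_j-)-\alpha_{nj}(u_j)=\pm\alpha_n(B)$ for a box $B$ of probability $|\zeta_j|$. Now \eqref{eq:box} and $\beta_j\le1$ yield \eqref{eq:det}.

\emph{Part (a).} Apply Lemma~\ref{lem:conc}(b) with $L=2m_n$. By \eqref{eq:cov} and \eqref{eq:mn}, $\|\ind_B\|_C^2\lesssim\tau_n\{P(B)\}+m_n^2/n$. Hence, w.h.p.,
\begin{equation}\label{eq:boxmix}
|\alpha_n(B)|\lesssim[\tau_n\{P(B)\}\log n]^{1/2}+r_n\qquad\text{for all boxes }B.
\end{equation}
The bound on $\bar\Cb_n$ follows from \eqref{eq:psi}. Also, \eqref{eq:box} holds with $\lambda=Am_n\log n$ and $r=\lambda/\sqrt n$. By \eqref{eq:zeta},
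\[
\sqrt n|\zeta_j|\le|\alpha_{nj}(u_j)|+(\lambda|\zeta_j|)^{1/2}+2r\le|\alpha_{nj}(u_j)|+\tfrac12\sqrt n|\zeta_j|+\tfrac52r .
\]
Apply \eqref{eq:boxmix} to the smaller of $\{y_j\le u_j\}$ and $\{y_j>u_j\}$, which has probability at most $2s^2(u_j)$. We obtain
\[
\sqrt n|\zeta_j|\lesssim[\tau_n\{s^2(u_j)\}\log n]^{1/2}+r_n .
\]
In particular $|\zeta_j|\lesssim s(u_j)(\lambda/n)^{1/2}+\lambda/n$, whence $H_n\lesssim\lambda/n$. By \eqref{eq:beta} and the concavity of $\tau_n$, also $\sqrt n\,\beta_j(\bu)|\zeta_j|\lesssim\chi_n(\bu)+r_n$. Insert these bounds into \eqref{eq:det}.

\emph{Part (b).} By Lemma~\ref{lem:conc}(a), \eqref{eq:box} holds w.h.p.\ with $\lambda=A_\eta^2\log n$ and $r=\eta e_n$. This gives the bound on $\bar\Cb_n$. For $k\ge2$, put
\begin{equation}\label{eq:Z}
I_k=\{t:2^{-k-1}<s^2(t)\le2^{-k}\},\qquad Z_{njk}=\sup_{t\in I_k}\big[nH\{t,v_{nj}(t)\}\big]^{1/2},
\end{equation}
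and define
\[
\Gamma_n(\bu)=\sum_{j=1}^d\beta_j(\bu)s(u_j)\sum_{k\ge2}\ind(u_j\in I_k)Z_{njk}.
\]
Lemma~\ref{lem:quant} gives $nH_n=O_P(\log\log n)$, and \eqref{eq:beta} gives $\Gamma_n\lesssim\sigma(nH_n)^{1/2}$. Since $|t-t'|\le s(t)H(t,t')^{1/2}+H(t,t')$, we have
\[
\sum_j\beta_j(\bu)|\zeta_j|\le n^{-1/2}\Gamma_n(\bu)+dH_n .
\]
In \eqref{eq:det}, all terms involving $H_n$ are $o_P(e_n)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
Fix $j$ and a small $\delta$. Write $\Delta=\Delta(\delta)$, $\Hc=\{f_\bu/q(\bu):0<q(\bu)\le\delta\}$ and
\[
b_k=\sup\{\beta_j(\bu)s(u_j)/q(\bu):0<q(\bu)\le\delta,\ u_j\in I_k\}.
\]
We have to bound $\sup_kb_kZ_{njk}$. Let $J_k=\{\by:y_j\in I_{k-1}\cup I_k\cup I_{k+1}\}$, with $I_1=\emptyset$. If $u_j\in I_k$, then $J_k$ contains the slab $\{|y_j-u_j|\le s^2(u_j)/2\}$. Moreover, $|f_\bu|\ge c_0$ on $O_\bx(\bu)$ for $\bx\in S(\bu)$. Lemma~\ref{lem:smooth}(a) therefore gives, with a constant $c_1>0$ and with $\|\cdot\|_2$ the norm of $L^2(P)$,
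\[
\|f_\bu\ind_{J_k}\|_2\ge c_1\beta_j(\bu)s(u_j),\qquad u_j\in I_k .
\]
Let $t>0$. By Sudakov's inequality, $\Hc$ has a $(c_1t/2)$-net with at most $\exp(A\Delta^2/t^2)$ elements. If $b_k>t$, some element $h$ of the net satisfies $\|h\ind_{J_k}\|_2>c_1t/2$. On the other hand, $\sum_k\|h\ind_{J_k}\|_2^2\le3\|h\|_2^2\lesssim\Delta^2$ for every $h\in\Hc$. Hence
\[
\#\{k:b_k>t\}\le A(\Delta/t)^2\exp(A\Delta^2/t^2)\le\exp(2A\Delta^2/t^2)-1 .
\]
So the $i$th largest of the numbers $b_k$ is $\lesssim\Delta/\{\log(1+i)\}^{1/2}$. By Lemma~\ref{lem:quant}, there is $c>0$ such that, for all $n$ and all large $z$,
\[
\Prob\Big(\sup_kb_kZ_{njk}>z\Delta\Big)\le4\sum_{i\ge1}(1+i)^{-cz^2}.
\]
The right-hand side tends to zero as $z\to\infty$, and \eqref{eq:Delta} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inc}]
With $c=\{2^{d+1}(d+1)\}^{-1}$, the function $c\eps_nh$ belongs to the class $\Fc$ of Lemma~\ref{lem:conc}. Under (I), the assertion follows from part (a) of that lemma, applied with a small multiple of $\eta$, and from $e_n\lesssim\eps_n$.

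Under (G), choose integers $L=L_n$ with $L/(m_n\Lambda_n)\to\infty$ and $Le_n/\eps_n\to0$. Then $2m_n\le L\le n$ for large $n$. By \eqref{eq:psi}, $\Sigma_n(c\eps_nh)\lesssim\eps_n\Lambda_n(\log n)^{-1/2}$. Part (b) of Lemma~\ref{lem:conc} thus gives \eqref{eq:control} with
\[
\nu(h)=A\Big\{\|h\|_C+\Big(\frac{m_n\Lambda_n}{L}+\frac{Le_n}{\eps_n}\Big)(\log n)^{-1/2}\Big\}.
\]
The term in round brackets tends to zero.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:var}, Theorem~\ref{thm:stute} and the corollaries}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
The first assertion is contained in Lemma~\ref{lem:dec}. The choices $\ell=0$ and $\ell(\bx)=x_j$ give $\rho(\bu)\le C(\bu)$ and $\rho(\bu)\le u_j-C(\bu)\le\sum_{k\ne j}(1-u_k)$. Since $C(\bu)\le\min_ju_j$, this proves the second assertion. For $d=2$, an affine function can agree with $x_1x_2$ at any three points of $\{0,1\}^2$, but not at all four. So $\rho$ is the minimum of $C$, $1-u-v+C$, $u-C$ and $v-C$.
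\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stute}]
Use Lemma~\ref{lem:rem}(b) with $\eta=1$, and Lemma~\ref{lem:rem}(a) with \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pow}]
Let $\tau(t)=t+\sum_{k\ge1}\mix(k)\wedge t$. For $t\le1$, we have $\tau(t)\lesssim t^{1-1/a}$ in general, $\tau(t)\lesssim t\log(e/t)$ under exponential mixing, and $\tau(t)=t$ under independence.

Extend $\alpha_C$ to boxes by inclusion and exclusion. By \eqref{eq:cov}, $\Var\alpha_C(B)\le2\tau\{P(B)\}$. Two boxes whose corners are within distance $t$ differ by a bounded number of boxes of probability at most $t$. Hence the class of boxes has polynomial covering numbers for the canonical distance. By the theorem of \cite{Dud73} on sample moduli, there is a finite random variable $\Xi$ such that, for all boxes,
\[
\alpha_C(B)^2\le\Xi\,\tau\{P(B)\}\log\{e/P(B)\}.
\]
Since $\Cb_C(\bu)=\sum_\bx f_\bu^\bx\alpha_C\{O_\bx(\bu)\}$, \eqref{eq:psi} gives $\Cb_C^2\lesssim\Xi\,\Psi(\sigma^2)\lesssim\Xi\,\Psi(w)$ for the following concave functions, continued as constants beyond $t=1$:
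\[
\Psi(t)=t^{2\omega'}\quad\Big(0<\omega'<\frac{a-1}{2a}\Big),\qquad\Psi(t)=t\log^2(e^2/t),\qquad\Psi(t)=t\log(e/t).
\]
These apply in the general, the exponentially mixing and the independent case, respectively. This proves (iii), and shows that $w^\omega$ is admissible for $\omega<(a-1)/(2a)$.

For such $\omega$ we have $\tau_n(\sigma^2)\le\tau(\sigma^2)\lesssim w^{2\omega}$, so $\Lambda_n\lesssim(\log n)^{1/2}$. The choice $m_n=\lceil\{n(\log n)^{2d+1}\}^{1/(a+1)}\rceil$ satisfies \eqref{eq:mn} and gives $r_n=n^{-(a-1)/(2a+2)+o(1)}$. Hence (G) holds for $\eps_n=n^{-b}$ whenever $0<b<(a-1)/(2a+2)$. Theorem~\ref{thm:gen} yields (ii), and (i) follows by taking $a$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rel}]
By Lemma~\ref{lem:rem}, \eqref{eq:exp} and $\sigma^2\lesssim C$, we have
\[
|\hat\Cb_n|\le O_P(1)\{(b_nC)^{1/2}+b_n/\sqrt n\}
\]
uniformly on the cube. Divide by $\sqrt n\,C$. The second assertion follows from Theorem~\ref{thm:stute} and Lindeberg's theorem, because $|f_\bu|\le d+1$.
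\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}

\emph{Part (i).} Let $C=C_3$ and $z=(u^{1/3}+v^{1/3}-1)_+$. Then
\[
\dot C_1=z^2u^{-2/3},\qquad\ddot C_{11}=\tfrac23z(1-v^{1/3})u^{-5/3},\qquad\ddot C_{12}=\tfrac23z(uv)^{-2/3}.
\]
If $z>0$, then $z\le(u\wedge v)^{1/3}$ and $1-v^{1/3}\le u^{1/3}$. So $|\ddot C_{11}|\le1/u$ and $|\ddot C_{12}|\le(uv)^{-1/2}$, and Condition~\ref{cond} holds by symmetry. For small $t>0$ and $h=t^{1/3}$, consider the points
\[
\bu^i=\big((\tfrac14+ih)^3,\ (\tfrac34+h-ih)^3\big),\qquad1\le i\le1/(2h).
\]
They stay away from the boundary of the square. The quadrants $[\bm0,\bu^i]$ have probability $t$, and their pairwise intersections have probability zero.

We can write $\alpha_C(\bu^i)=W_i-tW_0$, where the $W_i$, $i\ge1$, are independent $N(0,t)$ and $W_0$ is standard normal. Also, $\dot C_j(\bu^i)=O(t^{2/3})$ and $\sigma^2(\bu^i)\lesssim t$. Hence $\max_i\Cb_C(\bu^i)\ge c\{t\log(1/t)\}^{1/2}$ for some $c>0$, with probability tending to one as $t\downarrow0$. It follows that $\sigma\{\log(e/\sigma)\}^{1/2}$ is not admissible.

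Now fix a small $\eta>0$ and take $t=\eta n^{-1}\log n$ and $k=\lceil\eta^{1/8}\log n\rceil$. A given quadrant contains at least $k$ observations with probability at least
\[
(nt/k)^k(1-t)^n=n^{-(7/8)\eta^{1/8}\log(1/\eta)-\eta+o(1)}\ge n^{-1/4}.
\]
There are $n^{1/3-o(1)}$ quadrants, and these events are pairwise negatively correlated, as the counts are multinomial. By Chebyshev's inequality, w.h.p.\ one of them occurs, say for $\bu^i$. Put $\hat\bu=(G_{n1}(u_1^i),G_{n2}(u_2^i))$. Then $\hat C_n(\hat\bu)\ge k/n$ and $|\hat\bu-\bu^i|=O_P(n^{-1/2})=o_P(h)$. Thus, w.h.p.,
\begin{equation}\label{eq:bad}
t/2\le C(\hat\bu)\le2t,\qquad\hat\Cb_n(\hat\bu)\ge(\eta^{1/8}-2\eta)e_n .
\end{equation}
Let $\eta_l\downarrow0$ be small. Choose $n_l$ increasing so fast that \eqref{eq:bad} has probability at least $1/2$ for $(\eta,n)=(\eta_l,n_l)$, that $\eps_{n_l}\le\eta_l^{1/4}e_{n_l}$, and that $t_l=\eta_ln_l^{-1}\log n_l$ satisfies $1/n_l\le t_l<t_{l-1}/4$. Put $\psi(0)=0$, $\psi(t)=1$ for $t>2t_1$, and
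\[
\psi(t)=\eta_l^{-1/4}\{t\log(e/t)\}^{1/2}\qquad\text{for }2t_{l+1}<t\le2t_l .
\]
The weight $q=\psi(C)$ is admissible by Corollary~\ref{cor:pow}(iii). On the event \eqref{eq:bad} we have $q_{n_l}(\hat\bu)\le2\eta_l^{1/4}e_{n_l}$. The weighted process at $\hat\bu$ is then at least $(\eta_l^{1/8}-2\eta_l)/(2\eta_l^{1/4})$, which tends to infinity.

\emph{Part (ii).} The smoothness assertions follow from $\dot C_1=(u^{1/p}+v^{1/p}-1)_+^{p-1}u^{1/p-1}$. At $\bu=(2^{-p},2^{-p})$, the copula and its gradient vanish, so $\sigma(\bu)=0$. Let $\bu'=\bu+n^{-1/2}(1,1)$. The pair $(\alpha_{n1}(u'_1),\alpha_{n2}(u'_2))$ has a nonsingular normal limit. So, with probability bounded away from zero, $G_{nj}(u'_j)\le u_j$ for $j=1,2$. On this event, $n\hat C_n(\bu)$ is at least the number of $\bU_i$ in $[\bm0,\bu']$. That number is binomial with mean of order $n^{1-p/2}\to\infty$. Hence $\hat\Cb_n(\bu)\ge cn^{-(p-1)/2}$ with probability bounded away from zero, while the weight at $\bu$ is $n^{-\omega}$.

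\emph{Part (iii).} Let $(Y_i)$ be the stationary Markov chain on $\{0,1,2\}$ that moves to each of the two other states with probability $1/2$. Put $D_i=Y_{i+1}-Y_i$ and $\bu=(1/2,1/3)$. Given the chain, let the $\bU_i$ be independent and uniform on $O_\bx(\bu)$, where $\bx=(1,1),(0,0),(1,0),(0,1)$ for $D_i=2,1,-1,-2$, respectively. This sequence is exponentially mixing, its copula is the independence copula, and $f_\bu(\bU_i)=D_i/6$. The sum defining $\bar\Cb_n(\bu)$ telescopes, so $\Cb_C(\bu)=0$. The weight that equals $0$ at $\bu$ and $1$ elsewhere is therefore admissible.

Let $N$ be the number of $i\le n$ with $|D_i|=2$, that is, with $U_{i2}\le1/3$. It satisfies a central limit theorem with positive variance, because the cycles $0,1,0$ and $0,2,0$ contribute differently. With $k=\lfloor(n+1)/3\rfloor$, the event $\sqrt n\le N-k\le2\sqrt n$ thus has probability bounded away from zero. Condition on the chain and on all first coordinates. On this event, the indices with $\hat U_{i2}\le1/3$ form a uniformly random subset of size $k$ of those $N$ indices. A fraction $1/2+o_P(1)$ of the $N$ indices has $\hat U_{i1}\le1/2$. So $n\hat C_n(\bu)$ is conditionally hypergeometric with variance of order $\sqrt n$, and hence asymptotically normal after standardization. Therefore $|\hat\Cb_n(\bu)|\ge n^{-1/4}$ with probability bounded away from zero. \qed

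\section{Auxiliary results}\label{sec:aux}

We write $\partial_jp_\bx$ for the $j$th partial derivative of $p_\bx$ on $V_j$, and set it to zero outside $V_j$. Part (a) of the first lemma is a local form of Glaeser's inequality.

\begin{lemma}\label{lem:smooth}
For all $\bx\in\{0,1\}^d$, all $\bu,\bv\in[0,1]^d$ and all $j$, we have $|\partial_jp_\bx(\bu)|\le1$ and
\begin{itemize}
\item[\rm(a)] $\{\partial_jp_\bx(\bu)\}^2s^2(u_j)\lesssim P\big[O_\bx(\bu)\cap\{|y_j-u_j|\le s^2(u_j)/2\}\big]\le p_\bx(\bu)$,
\item[\rm(b)] $\big|p_\bx(\bv)-p_\bx(\bu)-\sum_k\partial_kp_\bx(\bu)(v_k-u_k)\big|\lesssim\sum_kH(u_k,v_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $p_\bx$ is monotone and $1$-Lipschitz in each coordinate. By inclusion and exclusion, it is a signed sum of at most $2^d$ margins of $C$. So it satisfies the bounds of Condition~\ref{cond} with $K'=2^dK$. Note also that $|t-u_j|\le s^2(u_j)/2$ implies $s^2(u_j)/2\le s^2(t)\le3s^2(u_j)/2$.

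(a) Let $\bu\in V_j$, $s=s(u_j)$ and $\beta=|\partial_jp_\bx(\bu)|$. Move $u_j$ by $h=\beta s^2/(2K')\le s^2/2$ in the direction in which the orthant shrinks. The part that is removed lies in the stated slab. By Taylor's theorem, its probability is at least $\beta h-K'h^2/s^2=\beta^2s^2/(4K')$.

(b) If $|v_k-u_k|>s^2(u_k)/2$, then $|v_k-u_k|\le3H(u_k,v_k)$. Replacing $v_k$ by $u_k$ changes the left-hand side by at most $2|v_k-u_k|$. After doing so for all such $k$, apply Taylor's theorem in the coordinates that still differ. The remainder is $\lesssim\{\sum_k|v_k-u_k|/s(u_k)\}^2\lesssim\sum_kH(u_k,v_k)$, the sums being over those coordinates.
\end{proof}

Call $S\subset\{0,1\}^d$ \emph{removable} if $x_1\cdots x_d$ agrees with an affine function on $\{0,1\}^d\setminus S$. For each removable $S$, fix such a function $\ell_S$. Then, for certain numbers $c_\bx=c_\bx(S)$,
\begin{equation}\label{eq:aff}
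z_1\cdots z_d=\ell_S(\bm z)+\sum_{\bx\in S}c_\bx\ind(\bm z=\bx),\qquad\bm z\in\{0,1\}^d .
\end{equation}
There are finitely many $S$, so all coefficients are bounded in terms of $d$. By definition, $\rho(\bu)$ is the minimum of $\sum_{\bx\in S}p_\bx(\bu)$ over removable $S$.

\begin{lemma}\label{lem:dec}
For every removable $S$,
\begin{equation}\label{eq:dec}
f_\bu(\by)=\sum_{\bx\in S}c_\bx\Big[\ind_{O_\bx(\bu)}(\by)-p_\bx(\bu)-\sum_j\partial_jp_\bx(\bu)\{\ind(y_j\le u_j)-u_j\}\Big].
\end{equation}
There is $c_0=c_0(d)>0$ such that $S(\bu)=\{\bx:|f_\bu^\bx|\ge c_0\}$ is removable for every $\bu$, and
\[
\sigma^2(\bu)\lesssim\rho(\bu)\le\sum_{\bx\in S(\bu)}p_\bx(\bu)\le\sigma^2(\bu)/c_0^2 .
\]
Moreover, \eqref{eq:beta} holds.
\end{lemma}

\begin{proof}
Insert $z_j=\ind(y_j\le u_j)$ in \eqref{eq:aff} and integrate, which gives $C=\ell_S+\sum_{\bx\in S}c_\bx p_\bx$. Differentiating, $\dot C_j=\partial_j\ell_S+\sum_{\bx\in S}c_\bx\partial_jp_\bx$ on $V_j$. Outside $V_j$, the factor $\ind(y_j\le u_j)-u_j$ vanishes. Substituting these three identities into the definition of $f_\bu$ gives \eqref{eq:dec}. By Lemma~\ref{lem:smooth}(a), each bracket in \eqref{eq:dec} has $L^2(P)$-norm $\lesssim p_\bx(\bu)^{1/2}$. Minimizing over $S$ gives $\sigma^2\lesssim\rho$.

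If $S$ is not removable, then $x_1\cdots x_d$ has positive supremum distance on $\{0,1\}^d\setminus S$ from the finite-dimensional space of affine functions. Let $c_0$ be the least of these finitely many distances. The map $\bx\mapsto f_\bu^\bx$ is the difference of $x_1\cdots x_d$ and an affine function, and it is smaller than $c_0$ in absolute value outside $S(\bu)$. So $S(\bu)$ is removable. The last inequality in the display is Chebyshev's. Together with Lemma~\ref{lem:smooth}(a), it gives \eqref{eq:beta}.
\end{proof}

For boxes $B,B'$ and $k\ne0$ we have
\begin{equation}\label{eq:cov}
|\Cov\{\ind_B(\bU_0),\ind_{B'}(\bU_k)\}|\le\mix(|k|)\wedge P(B)\wedge P(B'),
\end{equation}
and the bound $P(B)\wedge P(B')$ also holds for $k=0$. Let $\Fc$ be the class of functions $h=\sum_{i=1}^Nc_i\ind_{B_i}$ with $N=2^{d+1}$, boxes $B_i$ and $\sum_i|c_i|\le1$. Let $\Sigma_n(h)$ be the infimum of $\sum_i|c_i|\tau_n\{P(B_i)\}^{1/2}$ over such representations. By \eqref{eq:cov} and \eqref{eq:mn}, for $h\in\Fc$ and large $n$,
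\begin{equation}\label{eq:sums}
\sum_{|k|<m_n}|\gamma_h(k)|\le2\Sigma_n(h)^2,\qquad\sum_{|k|\ge m_n}|\gamma_h(k)|\le m_n^2/n .
\end{equation}
The use of dyadic boxes and random signs in the next proof follows \citet[Chapter~7]{Rio00}.

\begin{lemma}\label{lem:conc}
In each of the following cases there are events $\Omega_n$ with $\Prob(\Omega_n)\to1$ such that \eqref{eq:control} holds for all large $n$, all $h\in\Fc$ and all $z>0$.
\begin{itemize}
\item[\rm(a)] The observations are independent, $\eta>0$, and $\nu(h)=A_\eta\|h\|_C+\eta(n^{-1}\log n)^{1/2}$.
\item[\rm(b)] The sequence $m_n$ satisfies \eqref{eq:mn}, $L=L_n$ are integers with $2m_n\le L\le n$, and
\[
\nu(h)=A\big\{\|h\|_C+(m_n/L)\Sigma_n(h)+L(n^{-1}\log n)^{1/2}\big\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Reduction to a finite class.} Let $n\le2^J<2n$. A grid box is a product of intervals $(t,t']$ with endpoints in $2^{-J}\Z\cap[0,1]$. Let $\Fc_n$ consist of the linear combinations of $N$ grid boxes with coefficients in $n^{-1}\Z\cap[-1,1]$. Choose $D=D(d)\ge1$ with $\#\Fc_n\le n^{D^2-1}$. As $P$ has uniform margins, each $h\in\Fc$ lies between functions $h^-,h^+\in\Fc_n$ with $P(h^+-h^-)\lesssim1/n$. Then also $\|h^+-h^-\|_2^2\lesssim1/n$.

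Put $L=1$ in case (a). In both cases we shall find a seminorm $V$ with $V(h)\le\sqrt L\|h\|_2$, constants $A',A''>0$ and events $\Omega_n'$ of probability tending to one such that
\begin{equation}\label{eq:finite}
\Prob\big[\{|\alpha_n(h)|>z\nu_0(h)\}\cap\Omega_n'\big]\le6e^{-z^2},\qquad h\in\Fc_n,\quad1\le z\le D(\log n)^{1/2},
\end{equation}
where $\nu_0(h)=A'V(h)+A''L(n^{-1}\log n)^{1/2}$. Given this, let $\Omega_n$ be the part of $\Omega_n'$ on which $|\alpha_n(h)|\le D(\log n)^{1/2}\nu_0(h)$ for all $h\in\Fc_n$. Then $\Prob(\Omega_n'\setminus\Omega_n)\le6/n$, and with $\Omega_n$ in place of $\Omega_n'$, \eqref{eq:finite} holds for all $z\ge1$. For $h\in\Fc$ and large $n$,
\[
|\alpha_n(h)|\le\max_\pm|\alpha_n(h^\pm)|+\nu_0(h),\qquad\nu_0(h^\pm)\le2\nu_0(h).
\]
This gives \eqref{eq:control} with $\nu=3D\nu_0$, the tail bound being trivial for $z<1$.

\emph{Case (a).} Take $V=\|\cdot\|_C$, $A''=\eta/(3D)$, and let $\Omega_n'$ be the whole space. For $h\in\Fc_n$ we have $|h-Ph|\le2N$, so
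\[
\Exp\exp\{\theta\sqrt n\,\alpha_n(h)\}\le\exp\big\{n\|h\|_C^2\,\theta^2e^{2N|\theta|}/2\big\}.
\]
Choose $\theta=\pm2z/\{\sqrt n\,\nu_0(h)\}$, for which $|\theta|\le2D/A''$. If $A'^2=2e^{4ND/A''}$, the right-hand side is at most $e^{z^2}$, and Markov's inequality gives \eqref{eq:finite}.

\emph{Case (b).} With $\phi(t)=(1-|t|)_+$, define the tapered block sums
\[
Y_b=\sum_{i\in\Z}\phi(i/L-b)\{h(\bU_i)-Ph\},\qquad V(h)^2=L^{-1}\Var Y_0 .
\]
Since $\sum_i\phi(i/L)=L$, we have $V(h)\le\sqrt L\|h\|_2$. The integer translates of $\phi$ sum to one, so $|\sqrt n\,\alpha_n(h)-\sum_{b=1}^MY_b|\lesssim L$ for $M=\lceil n/L\rceil$.

Let $\Gc_b$ be generated by $(\bU_i)_{i<(b+1)L}$. For $i,k\in((b-1)L,(b+1)L)$, put
\[
R_{bik}=\max_{B,B'}\big|\Prob(\bU_i\in B,\bU_k\in B'\mid\Gc_{b-3})-\Prob(\bU_i\in B,\bU_k\in B')\big|,
\]
the maximum being over grid boxes. We claim that $\Exp R_{bik}\lesssim\mix(L)(\log n)^{2d}$. Consider a finite partition into events $E_l$ determined by $(\bU_i,\bU_k)$, and put $\pi_l=\Prob(E_l\mid\Gc_{b-3})-\Prob(E_l)$. With independent random signs $\epsilon_l$,
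\[
\Exp\max_l|\pi_l|\le\Exp\Big|\sum_l\epsilon_l\pi_l\Big|\le4\mix(L).
\]
The first step is Jensen's inequality. The second is the covariance inequality for bounded variables, applied for fixed signs to $\sum_l\epsilon_l\ind_{E_l}$ and the sign of $\sum_l\epsilon_l\pi_l$. Now $B\times B'$ is a disjoint union of dyadic boxes, with at most $2^{2d}$ from each of the $(J+1)^{2d}$ partitions of $(0,1]^{2d}$ into dyadic boxes of given side lengths. This proves the claim.

Let $R=\sum_{b=1}^M\sum_{i,k}R_{bik}$. Since $L\,\mix(L)\le2\sum_{k\ge m_n}\mix(k)$, \eqref{eq:mn} gives
\[
\Exp R\lesssim nL\,\mix(L)(\log n)^{2d}=o(L^2).
\]
Thus $\Omega_n'=\{R\le L^2\}$ has probability tending to one. Expand $Y_b$ and $Y_b^2$ into indicators of grid boxes. On $\Omega_n'$ we obtain, for all $h\in\Fc_n$,
\[
\sum_{b=1}^M|\Exp(Y_b\mid\Gc_{b-3})|\lesssim R/L\le L,\qquad\sum_{b=1}^M\Exp(Y_b^2\mid\Gc_{b-3})\lesssim nV(h)^2+L^2 .
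\]
Within each residue class modulo three, the variables $Y_b-\Exp(Y_b\mid\Gc_{b-3})$ are martingale differences bounded by $AL$. By the inequality of \cite{Fre75}, the probability that their sum exceeds $y$ in absolute value while the sum of their conditional variances is at most $v$ is bounded by $2\exp[-y^2/\{2(v+ALy)\}]$. Hence, for $z\ge1$,
\[
\Prob\big[\{|\alpha_n(h)|>A(zV(h)+z^2L/\sqrt n)\}\cap\Omega_n'\big]\le6e^{-z^2},
\]
which implies \eqref{eq:finite}.

It remains to bound $V(h)$ for $h\in\Fc$. We have $V(h)^2=\sum_k\kappa(k)\gamma_h(k)$ with $\kappa(k)=L^{-1}\sum_i\phi(i/L)\phi\{(i+k)/L\}\in[0,1]$, and
\[
0\le\kappa(0)-\kappa(k)=\frac1{2L}\sum_i\big[\phi\{(i+k)/L\}-\phi(i/L)\big]^2\le\frac{2k^2}{L^2}.
\]
By \eqref{eq:sums}, $V(h)^2\le\|h\|_C^2+4(m_n/L)^2\Sigma_n(h)^2+m_n^2/n$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:quant}
For independent observations, there is $c>0$ such that the variables in \eqref{eq:Z} satisfy $\Prob(Z_{njk}>z)\le4e^{-cz^2}$ for all $n,j,k$ and $z\ge2$. Moreover, $nH_n=O_P(\log\log n)$.
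\end{lemma}

\begin{proof}
We use the maximal form of Bernstein's inequality,
\begin{equation}\label{eq:bern}
\Prob\Big\{\sup_{t\wedge(1-t)\le b}|G_{nj}(t)-t|\ge y\Big\}\le4\exp\Big(-\frac{c'ny^2}{b+y}\Big),\qquad b,y>0,
\end{equation}
with a universal $c'>0$. It follows from Doob's inequality for the martingale $\{G_{nj}(t)-t\}/(1-t)$; see \citet[Chapter~11]{SW86}.

Let $h=2^{-k}$ and $y=z\{h/(2n)\}^{1/2}\vee(z^2/n)$, so that $y\ge4/n$. If $t\in I_k$ and $nH\{t,v_{nj}(t)\}>z^2$, then $|v_{nj}(t)-t|>y$. By \eqref{eq:inv}, either $t+y<1$ and $G_{nj}(t+y)\le t+1/n$, or $t-y>0$ and $G_{nj}(t-y)\ge t$. In both cases $|G_{nj}(t')-t'|\ge y/2$ at a point with $t'\wedge(1-t')\le2h+y$. Since $ny^2/(h+y)\ge z^2/4$, the first assertion follows from \eqref{eq:bern}.

The same argument, with $h=1/n$ and $y=z^2/n$, applies to the supremum over $\{t:s^2(t)\le1/n\}$. This set and $O(\log n)$ of the sets $I_k$ cover $[0,1]$, so a union bound gives the second assertion.
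\end{proof}

\end{document}
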